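\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title[Optimal stability of trace and kinetic Strichartz estimates]{Optimal stability of $L^q$ trace theorems on the sphere and of kinetic Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal stability constant for trace theorems on the sphere into $L^q$, for a class of spaces which includes $\dot H^s$ and $H^s$. This extends the case $q=2$, due to Bez, Jeavons, Ozawa and Sugimoto, to the largest range of $q$ in which their estimate can hold. We also answer two questions raised in their paper on the kinetic transport equation. In every dimension and for all nontrivial admissible exponents, we obtain the sharp Strichartz constant, all extremisers, and global stability with the optimal power.
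\end{abstract}
\maketitle

\section{Introduction}
For $n\geq2$ and $w:(0,\infty)\to(0,\infty)$, let $\mathcal S_w=\mathcal R\circ w(\sqrt{-\Delta})^{1/2}$, where $\mathcal R$ is restriction from $\R^n$ to $\Sp$. We consider the trace inequality
\begin{equation}\label{trace}
\|\mathcal S_wg\|_{(q)}^2\leq\lambda_0\|g\|_{L^2(\R^n)}^2
\end{equation}
for complex-valued $g$, where
\[
\|u\|_{(q)}:=|\Sp|^{\frac12-\frac1q}\|u\|_{L^q(\Sp)},\qquad
\lambda_k:=\int_0^\infty J_{k+\frac{n-2}2}(r)^2rw(r)\dd r.
\]
The weights $r^{-2s}$ and $(1+r^2)^{-s}$ give the trace theorems for $\dot H^s(\R^n)$ and $H^s(\R^n)$.

If $q=2$ and $w(|\cdot|)$ has positive Fourier transform, then \eqref{trace} is sharp, and its set of extremisers $M(\mathcal S_w)$ consists of the nonzero multiples of $\mathcal S_w^*1$ (see \cite{BSS}). Write
\[
\delta_q(g)=\lambda_0\|g\|_{L^2}^2-\|\mathcal S_wg\|_{(q)}^2,\qquad
\dist(g)=\inf_{g_*\in M(\mathcal S_w)}\|g-g_*\|_{L^2}.
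\]
The main theorem of Bez--Jeavons--Ozawa--Sugimoto (\cite{BJOS}, Theorem 1) is the estimate of Bianchi--Egnell type \cite{BE}
\begin{equation}\label{old}
\delta_2(g)\geq\Big(\lambda_0-\sup_{k\geq1}\lambda_k\Big)\dist(g)^2,
\end{equation}
in which the constant is optimal. The only other exponent treated there is $q=\frac{2(n-1)}{n-2s}$ for $w(r)=r^{-2s}$, with an unspecified constant.

Our first result determines for which $q$ an estimate like \eqref{old} holds, and with what constant. Let $\mathcal W$ be the class of weights with $\lambda_0<\infty$ of the form
\begin{equation}\label{class}
w(r)=\int_\R\exp\big(-V(y)-e^yr^2\big)\dd y,\qquad V:\R\to\R\text{ convex}.
\end{equation}
Taking $V(y)=-sy$ or $V(y)=e^y-sy$, up to additive constants, shows that $\mathcal W$ contains $r^{-2s}$ for $s\in(\frac12,\frac n2)$ and $(1+r^2)^{-s}$ for $s>\frac12$.

\begin{theorem}\label{t1}
Let $w\in\mathcal W$ and $q_w:=1+\lambda_0/\lambda_1$. Then $q_w>2$, and the following hold.
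\begin{enumerate}
\item[(i)] If $1\leq q<q_w$, then
\begin{equation}\label{new}
\delta_q(g)\geq\big(\lambda_0-\max\{1,q-1\}\lambda_1\big)\dist(g)^2
\end{equation}
for all $g\in L^2$. The constant is positive and optimal. If $q>2$, equality holds only when $\dist(g)=0$.
\item[(ii)] If $q=q_w$ and $w$ is not a multiple of a power of $r$, then\footnote{Implicit constants may depend on $n$, $w$ and the exponents, but not on the functions.}
\begin{equation}\label{quartic}
\delta_q(g)\gtrsim\dist(g)^4\qquad\text{whenever }\|g\|_{L^2}=1.
\end{equation}
The power $4$ cannot be lowered.
\item[(iii)] If $q>q_w$, then \eqref{trace} is false, and no radial function is an extremiser for $\mathcal S_w:L^2\to L^q$.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item The case omitted from (ii) is Theorem 2 of \cite{BJOS}. There conformal invariance enlarges the set of extremisers.
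\item Positivity of the Fourier transform does not suffice when $q>2$. If $w(r)=r^{-2s_1}+r^{-2s_2}$ with $\frac12<s_1<s_2<\frac n2$, then $q_w>\frac{2(n-1)}{n-2s_1}$, but $\mathcal S_w$ is unbounded into $L^q$ above the latter exponent.
\item We compare $(\lambda_k)$ with the eigenvalues in Lieb's inequality \cite{L}. This idea is due to Beckner \cite{Beckner}, and Dolbeault--Zhang \cite{DZ} used it to obtain remainder terms for conformally invariant operators, which correspond to power weights. Our addition is the monotonicity in Lemma \ref{mono}, which makes the comparison exact without a formula for $\lambda_k$. Quartic stability for subcritical inequalities on $H^1(\mathbb S^d)$ was discovered by Frank \cite{Frank}.
\end{itemize}
\end{remarks}

Inserting the values of $\lambda_k$ recorded in \cite{BJOS} gives the following consequences. We write $M(\mathcal R)=w(\sqrt{-\Delta})^{1/2}M(\mathcal S_w)$.

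\begin{cor}
Let $s\in(\frac12,\frac n2)$ and $1\leq q<\frac{2(n-1)}{n-2s}$. Then
\[
\lambda_0\|f\|_{\dot H^s}^2-\|\mathcal Rf\|_{(q)}^2\geq\lambda_0\Big(1-\max\{1,q-1\}\frac{n-2s}{n+2s-2}\Big)\inf_{f_*\in M(\mathcal R)}\|f-f_*\|_{\dot H^s}^2,
\]
where $\lambda_0=2^{1-2s}\frac{\Gamma(2s-1)\Gamma(\frac n2-s)}{\Gamma(s)^2\Gamma(\frac n2+s-1)}$. The constant is optimal.
\end{cor}

\begin{cor}
Let $s>\frac12$ and $w(r)=(1+r^2)^{-s}$. The trace map from $H^s(\R^n)$ to $L^q(\Sp)$ has a radial extremiser if and only if $q\leq q_w$. It satisfies \eqref{new} for $q<q_w$ and \eqref{quartic} for $q=q_w$. If $s=1$, then
\[
q_w=1+\frac{I_{\frac{n-2}2}(1)K_{\frac{n-2}2}(1)}{I_{\frac n2}(1)K_{\frac n2}(1)},
\]
which equals $\frac{e^2+3}4$ when $n=3$.
\end{cor}

Our remaining results concern the kinetic transport equation $\partial_tF+v\cdot\nabla_xF=0$ on $\R\times\R^n\times\R^n$, now with $n\geq1$. The velocity average and its adjoint are
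\[
\rho f(t,x)=\int_{\R^n}f(x-tv,v)\dd v,\qquad\rho^*G(x,v)=\int_\R G(t,x+tv)\dd t.
\]
By \cite{CP}, \cite{KT} and \cite{BBGL}, the Strichartz estimate $\|\rho f\|_{L^q_tL^r_x}\leq\|\rho\|\|f\|_{L^p}$ holds, apart from the trivial case $p=1$, exactly when
\begin{equation}\label{adm}
p=\frac m{m-1},\qquad q=\frac mn,\qquad r=\frac m{m-2}\qquad\text{for some real }m>n+1.
\end{equation}

For $m=n+2$ the dual estimate is the endpoint inequality for the X-ray transform. Its sharp form is due to Christ \cite{C2}, Drouot \cite{Drouot} and Flock \cite{F}; in geometric form it goes back to Busemann--Straus \cite{BuS} and Grinberg \cite{Gr}. The case $(n,m)=(1,4)$ is contained in work of Haddad--Ludwig \cite{HL}. Stability has been studied for $m=n+2$. It is known globally for $n=1$, by Drouot \cite{Drouot2} using a compactness theorem of Christ, and local results appear in \cite{Drouot2} and in Theorem 3 of \cite{BJOS}. Two problems are left open in \cite{BJOS}: the sharp constant and extremisers for general exponents, and global stability for $n\geq2$. We solve both.

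\begin{theorem}\label{t2}
For $n\geq1$ and all exponents \eqref{adm},
\begin{equation}\label{const}
\|\rho\|^m=\pi^n\frac{\Gamma(\frac m2)\Gamma(\frac{m-n-1}2)}{\Gamma(\frac{m-1}2)\Gamma(\frac{m-n}2)}.
\end{equation}
The set $M(\rho^*)$ of extremisers for $\rho^*$ consists of the functions $c/Q(1,t,x)$, where $c\in\mathbb C\setminus\{0\}$ and $Q$ is a positive definite quadratic form on $\R^{n+2}$. The set $M(\rho)$ of extremisers for $\rho$ consists of the functions
\[
f(x,v)=c\big(Q(e)Q(e')-Q(e,e')^2\big)^{-\frac{m-1}2},\qquad e=(1,0,x),\quad e'=(0,1,v).
\]
\end{theorem}

\begin{theorem}\label{t3}
Let $n\geq1$, assume \eqref{adm}, and put $\Y=L^{q'}_tL^{r'}_x$. For all unit vectors $f\in L^p$ and $G\in\Y$,
\begin{align}
\|\rho\|-\|\rho f\|_{L^q_tL^r_x}&\gtrsim\inf_{f_*\in M(\rho)}\|f-f_*\|_{L^p}^2,\label{stab1}\\
\|\rho\|-\|\rho^*G\|_{L^m}&\gtrsim\inf_{H\in M(\rho^*)}\|G-H\|_\Y^{\max\{2,q',r'\}}.\label{stab2}
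\end{align}
Neither power can be lowered, even locally.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item For $m=n+2$ the power in \eqref{stab2} is $\max\{2,\frac{n+2}2\}$. Thus the quadratic local estimate for $\rho^*$, quoted in \cite{BJOS} from \cite{Drouot2}, needs correction when $n\geq3$. We do not use it, and \eqref{stab1} confirms the conclusion drawn from it in \cite{BJOS}.
\item The proof of Theorem \ref{t2} is modelled on Busemann's proof of his intersection inequality \cite{Bu}. The new ingredient is Lemma \ref{key}, a logarithmic form of an inequality conjectured by Tabachnikov \cite{Tab}.
\end{itemize}
\end{remarks}

\emph{Organisation.} Theorem \ref{t1} is proved in Section \ref{s2} and Theorem \ref{t2} in Section \ref{s3}. Section \ref{s4} establishes compactness of extremising sequences, from which we deduce Theorem \ref{t3} in Section \ref{s5}. Section \ref{s6} contains Tabachnikov's inequality and the questions that remain open.

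\section{Stability of trace estimates into $L^q$ - proof of Theorem \ref{t1}}\label{s2}
Put $d=n-1$, and let $u_k$ be the projection of $u$ onto the space $H_k$ of spherical harmonics of degree $k$. For $2<q<\infty$ define
\[
\sigma=\frac d2-\frac dq,\qquad\gamma_k=\prod_{j=0}^{k-1}\frac{j+\frac d2+\sigma}{j+\frac d2-\sigma},
\]
so that $\gamma_0=1$ and $\gamma_1=q-1$. The sharp Sobolev inequality on the sphere (\cite{L}, \cite{Beckner}) is
\begin{equation}\label{beck}
\mathcal B(u):=\sum_{k\geq0}\gamma_k\|u_k\|_2^2-\|u\|_{(q)}^2\geq0.
\end{equation}
Equality holds exactly for $U(\omega)=c(1-\xi\cdot\omega)^{-d/q}$ with $|\xi|<1$. The stability theorem of Chen--Frank--Weth \cite{CFW} implies that, for real $u$,
\begin{equation}\label{cfw}
\mathcal B(u)\gtrsim\inf_U\|u-U\|_2^2.
\end{equation}

\begin{lemma}\label{mono}
If $w\in\mathcal W$, then $(\lambda_k)$ is strictly decreasing and
\[
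\sigma_k:=\Big(k+\frac d2\Big)\frac{\lambda_k-\lambda_{k+1}}{\lambda_k+\lambda_{k+1}}
\]
is nondecreasing in $k\geq0$. It is strictly increasing unless $w$ is a multiple of a power.
\end{lemma}

\begin{proof}
Let $\nu=k+\frac{n-2}2$ and $x=\frac12e^{-y}$. Weber's second exponential integral (\cite{Watson}, \S13.31) gives
\[
\lambda_k=\int_\R xe^{-x}I_\nu(x)e^{-V(y)}\dd y.
\]
By Bessel's equation, $x(I_\nu I_{\nu+1}'-I_{\nu+1}I_\nu')$ has derivative $(2\nu+1)I_\nu I_{\nu+1}/x>0$, and it vanishes at $0$. Hence $I_{\nu+1}/I_\nu$ increases strictly, and its limit at infinity is $1$. In particular $\lambda_{k+1}<\lambda_k$.

Set $F_k=xe^{-x}(I_\nu+I_{\nu+1})(x)$. The recurrences $xI_\nu'=xI_{\nu+1}+\nu I_\nu$ and $xI_{\nu+1}'=xI_\nu-(\nu+1)I_{\nu+1}$ give
\[
-\frac{\mathrm dF_k}{\mathrm dy}=\frac12F_k+\Big(k+\frac d2\Big)xe^{-x}(I_\nu-I_{\nu+1}).
\]
We multiply by $e^{-V}$ and integrate by parts. This is legitimate because $F_ke^{-V}$ is integrable, $|\mathrm dF_k/\mathrm dy|\lesssim_kF_k$, and $V'$ has constant sign near each of $\pm\infty$. The result is
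\[
\sigma_k+\frac12=\frac{\int(-V')F_ke^{-V}\dd y}{\int F_ke^{-V}\dd y}.
\]
Now $-V'$ is nonincreasing in $y$, and
\[
\frac{F_{k+1}}{F_k}=\frac{1+I_{\nu+2}/I_{\nu+1}}{1+I_\nu/I_{\nu+1}}
\]
is strictly decreasing in $y$. Chebyshev's correlation inequality gives $\sigma_{k+1}\geq\sigma_k$, with equality only if $V$ is affine.
\end{proof}

The lemma applies through the identity
\[
\frac{\gamma_{k+1}\lambda_{k+1}}{\gamma_k\lambda_k}=\frac{k+\frac d2+\sigma}{k+\frac d2-\sigma}\cdot\frac{k+\frac d2-\sigma_k}{k+\frac d2+\sigma_k}.
\]
The case $k=0$ shows that $q\leq q_w$ is equivalent to $\sigma\leq\sigma_0$, and likewise for strict inequality. Therefore, in case (i) with $q>2$ and in case (ii),
\begin{equation}\label{order}
\lambda_0\geq(q-1)\lambda_1>\gamma_2\lambda_2>\gamma_3\lambda_3>\cdots.
\end{equation}

The operator $\mathcal S_w\mathcal S_w^*$ acts on $H_k$ as multiplication by $\lambda_k$ (see \cite{BSS}, or Section 2 of \cite{BJOS}). So we may decompose $g=g_\perp+\sum_kg_k$ orthogonally, with $g_k\in\mathcal S_w^*H_k$ and $\mathcal S_wg_\perp=0$. For $u=\mathcal S_wg$ we have $\|u_k\|_2^2=\lambda_k\|g_k\|_2^2$, and $\dist(g)=\|g-g_0\|_2$. Thus, for $q>2$,
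\begin{equation}\label{split}
\delta_q(g)=\mathcal B(u)+\lambda_0\|g_\perp\|_2^2+\sum_{k\geq1}(\lambda_0-\gamma_k\lambda_k)\|g_k\|_2^2.
\end{equation}
Together with \eqref{beck} and \eqref{order}, this proves \eqref{new} for $q>2$. Equality forces $u\in H_0+H_1$ and $\mathcal B(u)=0$, so that $u$ is constant, and it also forces $g_\perp=0$. For $q\leq2$, \eqref{new} follows from $\|u\|_{(q)}\leq\|u\|_2$ and $\lambda_k\leq\lambda_1$ for $k\geq1$.

Next we prove the optimality statements. Let $0\neq Y\in H_1$, and choose $g=g_0+g_1$ with $u=1+\varepsilon Y$. The function $\varepsilon\mapsto\|u\|_{(q)}^2$ is even and smooth near $0$, and
\[
\|u\|_{(q)}^2=|\Sp|+\varepsilon^2\big((q-1)\|\re Y\|_2^2+\|\im Y\|_2^2\big)+O(\varepsilon^4).
\]
Take $Y$ real if $q\geq2$ and purely imaginary if $q<2$. Then $\dist(g)^2=\varepsilon^2\|Y\|_2^2/\lambda_1$ and
\[
\delta_q(g)=\big(\lambda_0-\max\{1,q-1\}\lambda_1\big)\dist(g)^2+O(\varepsilon^4).
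\]
This gives the optimality in (i) and (ii), and the failure of \eqref{trace} for $q>q_w$. Radial functions have constant trace and so satisfy \eqref{trace}. Hence (iii) follows.

It remains to prove \eqref{quartic}. We have $\delta_q(g)\geq\delta_q(\re g)+\delta_q(\im g)$ and $\dist(g)^2=\dist(\re g)^2+\dist(\im g)^2$, so we may assume $g$ is real. Write $\delta=\delta_q(g)\leq\lambda_0$. By \eqref{cfw}, \eqref{order} and \eqref{split},
\[
\|g-g_0-g_1\|_2^2+\|u-U\|_2^2\lesssim\delta
\]
for some $U$. After a rotation, $U=c(1-t\omega_n)^{-d/q}$ with $0\leq t<1$.

The power series of $U/c$ in $t\omega_n$ has positive coefficients, and each $\omega_n^j$ has nonnegative integral against $1$, $\omega_n$ and $\omega_n^2-\frac1n$. Also $(1-\omega_n)^{-d/q}$ is integrable, because $q>2$. Consequently
\[
\|U_0\|_2\gtrsim|c|,\qquad\|U_1\|_2\lesssim|c|t,\qquad\|U_2\|_2\gtrsim|c|t^2.
\]
It follows that $\|U_1\|_2^2\lesssim\|U_0\|_2\|U_2\|_2\lesssim\delta^{1/2}$. Hence $\|g_1\|_2^2\lesssim\delta^{1/2}$ and $\dist(g)^4\lesssim\delta$. This proves Theorem \ref{t1}.

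\section{Sharp kinetic Strichartz estimates - proof of Theorem \ref{t2}}\label{s3}
Let $\mathcal D$ be the set of smooth $\alpha:\R\to\R$ with $\alpha'>0$ and $\alpha(\theta+\pi)=\alpha(\theta)+\pi$. A subscript $i$ means evaluation at $\theta_i$, and $\iint$ means integration in $(\theta_1,\theta_2)\in[0,\pi)^2$. Define
\[
K_\alpha=\frac{|\sin(\alpha_1-\alpha_2)|}{\sqrt{\alpha_1'\alpha_2'}},\qquad
S(\beta)=\iint|\sin(\theta_1-\theta_2)|^\beta=\pi^{\frac32}\frac{\Gamma(\frac{\beta+1}2)}{\Gamma(\frac{\beta+2}2)}\quad(\beta>-1).
\]

\begin{lemma}\label{key}
Let $\alpha,\psi\in\mathcal D$ and $\beta>0$. Let $P_\psi$ be the probability measure on $[0,\pi)^2$ with density $S(\beta)^{-1}|\sin(\psi_1-\psi_2)|^\beta\psi_1'\psi_2'$. Then
\[
\int\log\frac{K_\alpha}{K_\psi}\dd P_\psi\geq\frac1{\beta+4}\int\Big(\frac{K_\psi}{K_\alpha}-1\Big)^2\dd P_\psi.
\]
\end{lemma}

\begin{proof}
Replacing $\alpha$ by $\alpha\circ\psi^{-1}$, we may assume $\psi=\id$. The function $y(t,s)=\sin s/K_\alpha(t,t+s)$ is smooth and positive on $\R\times[0,\pi]$, and equals $1$ when $s=0$ or $s=\pi$. Put
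\[
\Delta(s)=-\frac1\pi\int_0^\pi\log y(t,s)\dd t.
\]
The function $H(t_1,t_2)=\log\sin(\alpha(t_2)-\alpha(t_1))$ satisfies $\partial_1\partial_2H=K_\alpha^{-2}$. By periodicity, $\int_0^\pi(\partial_1+\partial_2)\partial_2H(t,t+s)\dd t=0$, and the factors $\alpha'$ contribute only a constant to $\Delta$. Hence
\[
\Delta''(s)=\frac1{\sin^2s}-\frac1\pi\int_0^\pi K_\alpha(t,t+s)^{-2}\dd t.
\]
It follows that
\begin{equation}\label{ode}
2\Delta-\Delta''\sin^2s=\frac1\pi\int_0^\pi(y^2-1-2\log y)\dd t\geq\frac1\pi\int_0^\pi(y-1)^2\dd t.
\end{equation}
The left-hand side would be negative at a negative interior minimum of $\Delta$. Since $\Delta(0)=\Delta(\pi)=0$, we conclude that $\Delta\geq0$.

Now multiply \eqref{ode} by $\sin^\beta s$ and integrate by parts twice. As $-(\sin^{\beta+2}s)''\leq(\beta+2)\sin^\beta s$, the left-hand side gives at most $(\beta+4)\int_0^\pi\Delta\sin^\beta s\dd s$. This is the claim.
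\end{proof}

We shall also use the following elementary fact.

\begin{lemma}\label{lines}
Let $H:\R^{1+n}\to\mathbb C$ be measurable. Suppose that for almost every $(x,v)$, the function $t\mapsto H(t,x+tv)$ agrees almost everywhere with a polynomial of degree at most $k$. Then $H$ agrees almost everywhere with a polynomial of degree at most $k$.
\end{lemma}

\begin{proof}
Choose $n+1$ independent directions $(1,v)$ for which the hypothesis holds for almost every $x$. Lagrange interpolation at generic nodes, in each direction in turn, shows that $H$ is a polynomial. Its degree is that of its restriction to a generic line.
\end{proof}

From now on we write
\[
a=q'=\frac m{m-n},\qquad b=r'=\frac m2,\qquad\kappa=m-n-2>-1,\qquad\beta=m-2>0.
\]
Extend $G$ to an even function of $z=(\tau,x)\in\R^2\times\R^n$, homogeneous of degree $-2$, which agrees with $G(t,x)$ at $\tau=(1,t)$. Thus $G_*:=(1+t^2+|x|^2)^{-1}$ becomes $|z|^{-2}$. Regard $(x,v)$ as an $n\times2$ matrix $L$. Put $e_\theta=(\cos\theta,\sin\theta)$ and $N(\tau)=\|G(\tau,\cdot)\|_{L^b}$. Then $N^a$ is homogeneous of degree $-2$, and the substitution $t=\tan\theta$ gives
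\[
u(L):=\rho^*G(L)=\int_0^\pi G(e_\theta,Le_\theta)\dd\theta,\qquad\|G\|_\Y^a=\int_0^\pi N(e_\theta)^a\dd\theta.
\]
If $T(\tau,x)=(A\tau,C\tau+Bx)$ is invertible, then $\rho^*(G\circ T)(L)=|\det A|^{-1}u((C+BL)A^{-1})$. Changing variables,
\begin{equation}\label{sym}
\frac{\|G\circ T\|_\Y}{\|G\|_\Y}=\frac{\|\rho^*(G\circ T)\|_m}{\|\rho^*G\|_m}=|\det A|^{-\frac{m-n}m}|\det B|^{-\frac2m}.
\end{equation}
A \emph{symmetry} is an isometry of $\Y$ of the form $G\mapsto c\,G\circ T$ with $c\in\mathbb C$. It acts on $f$ by the isometry of $L^p$ which preserves $\int f\rho^*G$.

Call $G$ \emph{regular} if it is smooth and positive on $\R^{n+2}\setminus\{0\}$. Regular functions are dense in the nonnegative cone of $\Y$. Let $G$ be regular, with $\|G\|_\Y^a=\pi$. Define $\varphi\in\mathcal D$ and, for each $L$, $\psi\in\mathcal D$ by $\varphi(0)=\psi(0)=0$ and
\[
\varphi'(\theta)=N(e_\theta)^a,\qquad\psi'(\theta)=\frac{\pi G(e_\theta,Le_\theta)}{u(L)}.
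\]
The function $h_\theta(x)=G(e_\theta,x)^b/N(e_\theta)^b$ is a probability density on $\R^n$, and
\[
h_\theta(Le_\theta)=(u\psi'/\pi)^{\frac m2}(\varphi')^{-1-\frac\kappa2}.
\]
Take $\alpha=\varphi$ if $\kappa\geq0$ and $\alpha=\id$ if $\kappa<0$, and set
\[
W=K_\alpha^\kappa(\varphi_1'\varphi_2')^{1+\frac\kappa2},\qquad
J=\Big(\frac{K_\id}{K_\psi}\Big)^n\Big(\frac{K_\alpha}{K_\psi}\Big)^\kappa.
\]

We claim that $\iint W\leq S(\kappa)$. If $\kappa\geq0$, then $W=|\sin(\varphi_1-\varphi_2)|^\kappa\varphi_1'\varphi_2'$ and equality holds. If $-1<\kappa<0$, the claim is Lieb's sharp Hardy--Littlewood--Sobolev inequality on the circle \cite{L}:
\begin{equation}\label{hls}
\iint|\sin(\theta_1-\theta_2)|^\kappa(F_1F_2)^{1+\frac\kappa2}\leq S(\kappa)\qquad\text{if }F\geq0,\ \int_0^\pi F=\pi.
\end{equation}
Its extremisers are $F=|Ae_\theta|^{-2}$ with $A\in SL(2,\R)$.

The map $L\mapsto(Le_{\theta_1},Le_{\theta_2})$ has Jacobian $K_\id^n$, and
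\begin{equation}\label{density}
h_{\theta_1}(Le_{\theta_1})h_{\theta_2}(Le_{\theta_2})K_\id^nW=(u/\pi)^mJ|\sin(\psi_1-\psi_2)|^\beta\psi_1'\psi_2'.
\end{equation}
The integral of the left-hand side in $L$ is therefore $W$.

In both cases $J$ is a product of nonnegative powers of ratios covered by Lemma \ref{key}, since $J=(K_\id/K_\psi)^{m-2}$ when $\kappa<0$. Hence $\int\log J\dd P_\psi\geq cR(L)$ for some $c>0$, where
\[
R(L):=\iint|\sin(\psi_1-\psi_2)|^\beta\bigg(\frac{|\sin(\psi_1-\psi_2)|}{|\sin(\theta_1-\theta_2)|}-\sqrt{\psi_1'\psi_2'}\bigg)^2.
\]
Integrating \eqref{density} in all variables, we obtain
\begin{equation}\label{chain}
S(\kappa)\geq\iint W\geq\frac{S(\beta)}{\pi^m}\int u^m\Big(1+cR(L)+\int(J-1-\log J)\dd P_\psi\Big)\dd L.
\end{equation}
In particular, by homogeneity,
\begin{equation}\label{rem}
\pi^n\frac{S(\kappa)}{S(\beta)}\|G\|_\Y^m-\|u\|_m^m\geq c\int u^mR(L)\dd L.
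\end{equation}

Inequality \eqref{rem} extends to every nonnegative $G\in\Y$, with the last integral taken over $\{u>0\}$. Indeed, if regular $G_j$ tend to $G$, then $\rho^*|G_j-G|\to0$ almost everywhere along a subsequence. So the corresponding functions $\psi'$ converge in $L^1(0,\pi)$ for almost every $L$ with $u(L)>0$, and Fatou's lemma applies.

For a multiple of $G_*$ we have $\varphi=\id$, and $\psi$ is the angle of $Ae_\theta$ for some $A\in SL(2,\R)$ depending on $L$. Thus $K_\psi=K_\id$ and equality holds throughout \eqref{chain}. This proves \eqref{const}, and by \eqref{sym} every $c/Q$ is an extremiser.

Conversely, let $G\geq0$ be an extremiser. Then $R(L)=0$ for almost every $L$ with $u(L)>0$. For such $L$, fix a generic $\theta_2$ with $\psi_2'>0$. On $(\theta_2,\theta_2+\pi)$ we have $0<\psi-\psi_2<\pi$ and
\[
\frac{\psi'}{\sin^2(\psi-\psi_2)}=\frac1{\psi_2'\sin^2(\theta-\theta_2)}\quad\text{almost everywhere}.
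\]
So $\cot(\psi-\psi_2)$ is an affine function of $\cot(\theta-\theta_2)$. Substituting back shows that $1/\psi'$ is a positive definite quadratic form in $e_\theta$.

Lemma \ref{lines} with $k=0$, applied to the indicator of $\{G>0\}$, now gives $G>0$ almost everywhere. With $k=2$ it gives $G=1/Q$ for a quadratic form $Q\geq0$. If $Q$ were degenerate, \eqref{sym} would give $\|(Q+\varepsilon|z|^2)^{-1}\|_\Y\to\infty$ as $\varepsilon\to0$, contradicting $G\in\Y$.

If $G$ is a complex extremiser, then $|G|$ is an extremiser and the phase of $G$ is constant on almost every line. By Lemma \ref{lines} the phase is constant. Finally, by the case of equality in H\"older's inequality, $M(\rho)$ consists of the nonzero multiples of the functions $(\rho^*(1/Q))^{m-1}$, and
\[
\rho^*(1/Q)=\pi\big(Q(e)Q(e')-Q(e,e')^2\big)^{-\frac12}.
\]
This proves Theorem \ref{t2}.

\section{Compactness of extremising sequences}\label{s4}
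We begin with a simple form of velocity averaging (compare \cite{GLPS}).

\begin{lemma}\label{avg}
The set $\{\rho^*G:|G|\leq G_*\}$ is precompact in $L^m$.
\end{lemma}

\begin{proof}
Up to an error which is uniformly small in $\Y$, we may restrict to functions supported in a fixed ball of $\R^{1+n}$. It then suffices to show that $\rho^*G_j\to0$ in $L^m$ if $G_j$ is uniformly bounded, supported in this ball and weakly null in $L^2$. Plancherel's theorem in $x$ gives
\[
\int_{|v|\leq\Lambda}\int|\rho^*G_j|^2\dd x\dd v\lesssim_\Lambda\int_{|\omega|\leq\Lambda|\xi|}|\widehat{G_j}(\omega,\xi)|^2\frac{\mathrm d\omega\dd\xi}{|\xi|}.
\]
The weight on the right is locally integrable and vanishes at infinity, while $\widehat{G_j}$ is bounded in $L^2$ and tends to zero locally uniformly. So the right-hand side tends to zero. Since $|\rho^*G_j|\lesssim\rho^*G_*\in L^m$, dominated convergence finishes the proof.
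\end{proof}

\begin{prop}\label{compact}
Suppose that $\|G_j\|_\Y=1$ and $\|\rho^*G_j\|_m\to\|\rho\|$. After applying symmetries and passing to a subsequence, $G_j\to G_0:=G_*/\|G_*\|_\Y$ in $\Y$.
\end{prop}

We use Le Cam's notion of contiguity. For sequences of probability measures, $P_j\lhd P_j'$ means that $P_j'(E_j)\to0$ implies $P_j(E_j)\to0$. This relation is transitive, is preserved by products and by measurable images, and transfers tightness of real random variables from $P_j'$ to $P_j$.

\begin{proof}
Suppose first that the functions are regular. We normalise them as in Section \ref{s3} and suppress the index $j$. By \eqref{chain}, $\iint W\to S(\kappa)$.

If $\kappa<0$, then $\varphi'$ is an extremising sequence for \eqref{hls}. By the stable form of that inequality (\cite{Carlen}, \cite{LZ}), its $L^1$ distance to the extremisers tends to zero. After composing $G$ with a map $(\tau,x)\mapsto(A\tau,x)$, we may thus assume in this case that $\varphi'\to1$ in $L^1$. By the bilinear Hardy--Littlewood--Sobolev inequality, $W\to|\sin(\theta_1-\theta_2)|^\kappa$ in $L^1$.

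\emph{Step 1: two ways of choosing points.} To $(\theta,x)$ associate the point $z=G(e_\theta,x)^{1/2}(e_\theta,x)$, which satisfies $G(z)=1$. Let $\mu$ be the law of $z$ when $(\theta,x)$ has density $\varphi'(\theta)h_\theta(x)/\pi$.

Define a second measure $P$ as follows. Choose $L$ with density proportional to $u^m$. Given $L$, choose $\theta_1,\theta_2,\theta_3$ independently with density $\psi'/\pi$, and let $z_i$ correspond to $(\theta_i,Le_{\theta_i})$. Under $P$ the $\psi_i$ are independent and uniform. So \eqref{chain} implies
\begin{equation}\label{prob}
J\to1\quad\text{and}\quad K_\psi/K_\id\to1\qquad\text{in $P$-probability}.
\end{equation}

We claim that $\mu\otimes\mu$ and the $P$-law of $(z_1,z_2)$ are mutually contiguous. Let $\Pi$ be the probability measure with density proportional to $h_{\theta_1}(x_1)h_{\theta_2}(x_2)W$. By \eqref{density}, \eqref{prob} and Scheff\'e's lemma,
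\[
\frac{\mathrm d\Pi}{\mathrm dP}-\frac{\pi^2}{S(\beta)}|\sin(\psi_1-\psi_2)|^\beta\to0\quad\text{in }L^1(P).
\]
Hence $\Pi$ and $P$ are mutually contiguous.

The measures $\Pi$ and $\mu\otimes\mu$ have the same conditional law given $(\theta_1,\theta_2)$. If $\kappa\geq0$, the laws of $(\varphi_1,\varphi_2)$ under them are two fixed equivalent measures. If $\kappa<0$, the laws of $(\theta_1,\theta_2)$ converge in total variation to two equivalent measures. The claim follows.

\emph{Step 2: typical sections are nearly ellipses.} Under $P$ we have $z_i=(u/\pi)^{1/2}(\zeta_i,L\zeta_i)$, where $\zeta=\sqrt{\psi'}e_\theta$. The curve $\pm\zeta$ bounds a star body $B_L\subset\R^2$ of area $\pi$, and $\psi$ is its area parameter. By \eqref{prob},
\[
\frac{\det(\zeta_i,\zeta_k)}{\sin(\psi_k-\psi_i)}=\frac{K_\id}{K_\psi}(\theta_i,\theta_k)\to1\qquad(i\neq k)
\]
in probability. Let $A$ be the linear map with $Ae_{\psi_i}=\zeta_i$ for $i=1,2$. Then $\det A\to1$ and, by Cramer's rule, $A^{-1}\zeta_3-e_{\psi_3}\to0$ in probability.

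Given $L$, the angle $\theta_3$ is independent of $A$. So with probability tending to one, all but $o(1)$ of the area of $A^{-1}B_L$ lies in the disc of radius $1+o(1)$. Its area is $\pi+o(1)$, and so it differs from the unit disc by a set of area $o(1)$.

Let $g_i$ be further independent variables with density $\frac12|s|e^{-s^2/2}$ on $\R$, and put $X_i=g_iz_i$. Given $L$, the vectors $g_i\zeta_i$ are independent, with density
\[
\frac1{2\pi}\int_0^\infty\mathbf 1_{sB_L}\,se^{-s^2/2}\dd s.
\]
Thus, with probability tending to one, the law of $X_i$ given $L$ is within $o(1)$ in total variation of a centred nondegenerate Gaussian on the graph of $L$. This has two consequences under $P$.
\begin{enumerate}
\item[(a)] If $c_1^2+c_2^2=1$, the total variation distance between the laws of $c_1X_1+c_2X_2$ and $X_1$ tends to zero.
\item[(b)] For every sequence of nonzero linear functionals $\ell$, the ratio $\ell(X_1)/\ell(X_2)$ is tight. Hence so is $\ell(z_1)/\ell(z_2)$.
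\end{enumerate}

\emph{Step 3: choice of coordinates.} Now let $z_0,\dots,z_{n+2}$ be independent with law $\mu$. Put $X_i=g_iz_i$, and let $\nu$ be the law of $X_1$. By (a) and Step 1, the law of $c_1X_1+c_2X_2$ is $\lhd\,\nu$. By induction, so is the law of $k^{-1/2}(X_1+\dots+X_k)$.

Let $Z$ be the matrix with columns $z_1,\dots,z_{n+2}$, which is almost surely invertible, and let $\mathbf g=(g_1,\dots,g_{n+2})$. Since $1/G(X_1)=g_1^2$, we deduce that $1/G(Z\mathbf g)$ is tight.

Each coordinate of $Z^{-1}z_0$ has the form $\ell(z_0)/\ell(z_i)$, with $\ell$ depending only on the other points. Since (b) holds for every sequence of functionals, Step 1 shows that $|Z^{-1}z_0|$ is tight too. Hence there is an increasing unbounded function $\Psi\geq0$ such that
\[
\sup_j\E\big[\Psi(|Z^{-1}z_0|)+\Psi(1/G(Z\mathbf g))\big]<\infty.
\]
For each $j$, fix an invertible value of $Z$ at which the conditional expectation obeys the same bound. Write $Z=TO$ with $T$ lower triangular and $O$ orthogonal, and replace $G$ by $G\circ T$, without renormalising.

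For a symmetric cone $E$, the number $\mu(E)$ is the derivative of $\log\|G(1+\varepsilon\mathbf 1_E)\|_\Y$ at $\varepsilon=0$. By \eqref{sym}, the measure $\mu$ is therefore replaced by its image under $T^{-1}$, up to the sign of $z$. In the new coordinates, $|z|$ is tight under $\mu$, and $1/G(O\mathbf g)$ is tight.

\emph{Step 4: conclusion.} The second tightness property gives $G\gtrsim1$ on a subset of the unit sphere of measure $\gtrsim1$. Hence $\|G\|_\Y\gtrsim1$.

Let $E=\{G>\Lambda G_*\}$, so that $\mu(E)=\mu(|z|^2>\Lambda)$. The first property gives
\[
\frac{\|G\mathbf 1_E\|_\Y^a}{\|G\|_\Y^a}=\E_\mu\big[\mu(E\mid\theta)^{\frac ab}\big]\leq\mu(E)^{\min\{1,\frac ab\}}\to0
\]
as $\Lambda\to\infty$, uniformly in $j$. Thus $G/\|G\|_\Y$ is the sum of a function bounded by a fixed multiple of $G_*$ and an error of arbitrarily small norm.

For a general sequence, apply the above to regular functions within $o(1)$ of $|G_j|$. The same decomposition then holds for $G_j$ after symmetries. By Lemma \ref{avg}, $(\rho^*G_j)$ is precompact in $L^m$. So any weak limit of $(G_j)$ is an extremiser of norm one, and the convergence is strong because $\Y$ is uniformly convex. By Theorem \ref{t2}, one more symmetry takes the limit to $G_0$.
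\end{proof}

\section{Global stability - proof of Theorem \ref{t3}}\label{s5}
Let $f_0\geq0$ be the unit vector in $L^p$ proportional to $(\rho^*G_0)^{m-1}$. In this section, expectations refer to the probability measure
\[
\|\rho\|^{-1}f_0(x,v)G_0(t,x+tv)\dd t\dd x\dd v,
\]
and we write $L=(x,v)$ and $z=(1,t,x+tv)$. Let $f=f_0(1+\xi)$ and $G=G_0(1+\eta)$, so that $\xi$ is a function of $L$ and $\eta$ is a function of $z$. The equality conditions in H\"older's inequality for the pair $(f_0,G_0)$ give
\begin{gather*}
\|f\|_p^p=\E|1+\xi|^p,\qquad\|G\|_\Y^a=\E\big[\E(|1+\eta|^b\mid t)^{\frac ab}\big],\\
\int f\rho^*G=\|\rho\|\,\E(1+\xi)(1+\eta).
\end{gather*}
Let $\mathcal Q$ be the space of functions $Q(z)/|z|^2$, with $Q$ any real quadratic form.

\begin{lemma}\label{hess}
The operator $\eta\mapsto\E(\eta\mid L)$, acting on functions of $z$, is compact from $L^2$ to $L^2$. For real $\eta\in L^2$,
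\[
\mathcal H(\eta):=(a-1)\Var\E(\eta\mid t)+(b-1)\E\Var(\eta\mid t)-(m-1)\Var\E(\eta\mid L)\geq0,
\]
and equality implies $\eta\in\mathcal Q$.
\end{lemma}

\begin{proof}
The operator is bounded on $L^1$, and from $L^{\max\{a,b\}}$ to $L^m$. Since $m>\max\{2,a,b\}$, interpolation shows that it maps $L^s$ to $L^2$ for some $s<2$. By Lemma \ref{avg} it is compact from $L^\infty$ to $L^2$. Truncating $\eta$ at a large height now gives compactness on $L^2$.

Let $\eta$ be smooth on the unit sphere, and apply \eqref{rem} to $G_0(1+\varepsilon\eta)$. The left-hand side is $\frac m2\|\rho\|^m\mathcal H(\eta)\varepsilon^2+o(\varepsilon^2)$.

On the graph of $L$ we use the Euclidean angle $s$ as a coordinate. This is the function $\psi$ belonging to $G_0$, so $K_s=K_\id$. Then $\psi=s+\varepsilon\Phi(s)+O(\varepsilon^2)$, where $\Phi'=\eta-\E(\eta\mid L)$. Expanding $R(L)$ and using Fatou's lemma,
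\[
\mathcal H(\eta)\gtrsim\E\int_0^\pi\!\!\int_0^\pi|\sin(s_1-s_2)|^\beta\big(2(\Phi_1-\Phi_2)\cot(s_1-s_2)-\Phi_1'-\Phi_2'\big)^2\dd s_1\dd s_2.
\]
By density and Fatou's lemma again, this holds for all real $\eta\in L^2$.

Suppose that $\mathcal H(\eta)=0$. Fix generic $L$ and $s_2$, and translate so that $s_2=\Phi_2=0$. Then $(\Phi/\sin^2s)'=-\Phi_2'/\sin^2s$ on $(0,\pi)$, so $\Phi$ is a combination of $\sin s\cos s$ and $\sin^2s$. Hence $|z|^2\eta$ is quadratic on almost every line, and Lemma \ref{lines} gives $\eta\in\mathcal Q$.
\end{proof}

We prove \eqref{stab1} and \eqref{stab2} by contradiction, following the scheme of \cite{BE}. As in Christ's work \cite{C}, perturbations are split into small and large parts. If either estimate fails, take a sequence of unit vectors on which the ratio of its two sides tends to zero, and pair each term with its norming vector. This gives unit vectors $f,G$, depending on a suppressed index, with
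\[
\int f\rho^*G=\|\rho\|(1-\delta),\qquad\delta\to0.
\]

\emph{Step 1: normalisation.} By Proposition \ref{compact} we may assume $G\to G_0$. Then $f\to f_0$ by uniform convexity.

Consider $Q\mapsto|\int f\rho^*(1/Q)|/\|1/Q\|_\Y$ on positive definite forms of trace $n+2$. These functions converge uniformly to one whose only maximum is at $|z|^2$. They therefore have local maxima tending to $|z|^2$. After symmetries tending to the identity, we may assume that the local maximum is at $|z|^2$ and that $\int f\rho^*G_0>0$. Differentiating in $Q$, we get
\begin{equation}\label{orth}
\E\im\xi=0,\qquad\E[\zeta\re\xi]=0\quad\text{for all }\zeta\in\mathcal Q\text{ with }\E\zeta=0.
\end{equation}

Write $1+\eta=(1+\omega)(1+\chi)$, where $1+\omega=\E(|1+\eta|^b\mid t)^{1/b}$, and $\chi=0$ where $\omega=-1$. For $k>1$ let
\[
D_k(y)=\tfrac1k(|1+y|^k-1)-\re y\geq0.
\]
Since $f$ and $G$ are unit vectors,
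\begin{equation}\label{eps}
\varepsilon^2:=-\E\re\xi-\E\re\eta=\E D_p(\xi)+\E D_a(\omega)+\E(1+\omega)D_b(\chi).
\end{equation}
Both $-\E\re\xi$ and $-\E\re\eta$ are nonnegative. Moreover $\varepsilon\to0$ and $\delta=\varepsilon^2-\re\E\xi\eta$. We shall use that
\begin{equation}\label{taylor}
D_k(y)=\tfrac12\big((k-1)(\re y)^2+(\im y)^2\big)+O(|y|^3)
\end{equation}
near $0$, and that $D_k(y)\gtrsim_\vartheta|y|^k$ for $|y|\geq\vartheta>0$.

\emph{Step 2: the large parts.} For small $\vartheta>0$ let $\Omega=\{|\omega|\leq\vartheta,\,|\chi|\leq\vartheta\}$, and put $\xi^\vartheta=\xi\mathbf 1_{|\xi|\leq\vartheta}$ and $\eta^\vartheta=\eta\mathbf 1_\Omega$. By \eqref{eps}, the functions $\xi^\vartheta$, $\omega\mathbf 1_\Omega$, $\chi\mathbf 1_\Omega$ and $\eta^\vartheta$ are $O(\varepsilon)$ in $L^2$. Also
\begin{equation}\label{large}
\begin{gathered}
\E\mathbf 1_{\Omega^c}+\E|\xi-\xi^\vartheta|+\E|\eta-\eta^\vartheta|\lesssim_\vartheta\varepsilon^2,\\
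\|f_0(\xi-\xi^\vartheta)\|_p\lesssim_\vartheta\varepsilon^{2/p},\qquad
\|G_0(\eta-\eta^\vartheta)\|_\Y\lesssim_\vartheta\varepsilon^{2/\max\{a,b\}}.
\end{gathered}
\end{equation}
To check the bounds for $\eta$, note that $\E(|\eta|^b\mid t)^{1/b}\leq2+\omega\lesssim_\vartheta|\omega|$ on $\{|\omega|>\vartheta\}$. On the rest of $\Omega^c$ we have $|\eta|\leq3|\chi|$, and the function $\mathbf 1_{|\omega|\leq\vartheta}\E(|\chi|^b\mathbf 1_{|\chi|>\vartheta}\mid t)$ is at most $2^b$ and has mean $O_\vartheta(\varepsilon^2)$.

These bounds give
\[
\|f-f_0\|_p^2+\|G-G_0\|_\Y^{\max\{2,a,b\}}\lesssim\varepsilon^2.
\]
By the choice of the sequence, $\varepsilon>0$ and $\delta=o(\varepsilon^2)$. That is,
\begin{equation}\label{one}
\varepsilon^{-2}\re\E\xi\eta\to1.
\end{equation}

Since $m>n+1$, we have $\frac1p+\frac1{\max\{a,b\}}>1$. So the Strichartz estimate and \eqref{large} give $\E|\xi-\xi^{\vartheta'}||\eta-\eta^\vartheta|=o(\varepsilon^2)$ for any fixed $\vartheta$ and $\vartheta'$. Hence
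\[
\E|\xi||\eta-\eta^\vartheta|\leq C_\vartheta\vartheta'\varepsilon^2+o(\varepsilon^2).
\]
As $\vartheta'$ is arbitrary, the left-hand side is $o(\varepsilon^2)$. In the same way $\E|\xi-\xi^\vartheta||\eta|=o(\varepsilon^2)$. Therefore \eqref{one} also holds for $\xi^\vartheta\eta^\vartheta$.

\emph{Step 3: the small parts.} Along a subsequence, $\xi^\vartheta/\varepsilon$, $\omega\mathbf 1_\Omega/\varepsilon$ and $\chi\mathbf 1_\Omega/\varepsilon$ converge weakly in $L^2$. Call the limits $\xi_1+i\xi_2$, $\omega_\infty$ and $\chi_\infty$. By \eqref{large} they do not depend on $\vartheta$, and $\omega_\infty$ is a function of $t$. Since $\omega\chi\mathbf 1_\Omega=O(\varepsilon^2)$ in $L^1$, the weak limit of $\eta^\vartheta/\varepsilon$ is $\eta_1+i\eta_2:=\omega_\infty+\chi_\infty$.

The identity $\E(\re\chi\mid t)=-\E(D_b(\chi)\mid t)$ and \eqref{eps} give $\E(\re\chi_\infty\mid t)=0$. Thus $\omega_\infty=\E(\eta_1\mid t)$. Similarly $\E\eta_1=0$, and \eqref{orth} passes to the limit.

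By \eqref{one} and the compactness in Lemma \ref{hess},
\begin{equation}\label{lim}
\E\xi_1\eta_1-\E\xi_2\eta_2=1.
\end{equation}
On the other hand, use \eqref{eps}, \eqref{taylor} and weak lower semicontinuity, and then let $\vartheta\to0$. This gives
\[
(p-1)\E\xi_1^2+\E\xi_2^2+(a-1)\E\omega_\infty^2+(b-1)\E(\eta_1-\omega_\infty)^2+\E\eta_2^2\leq2.
\]
Subtracting twice \eqref{lim} and using $(p-1)(m-1)=1$, we find
\[
\E(\xi_2+\eta_2)^2+(p-1)\E\big(\xi_1-(m-1)\E(\eta_1\mid L)\big)^2+\mathcal H(\eta_1)\leq0.
\]
By Lemma \ref{hess}, all three terms vanish and $\eta_1\in\mathcal Q$. Hence $\E\xi_1\eta_1=0$ by \eqref{orth}. Also $\eta_2=-\xi_2$ is constant along almost every line. It is therefore constant by Lemma \ref{lines}, and zero by \eqref{orth}. This contradicts \eqref{lim}, and so \eqref{stab1} and \eqref{stab2} hold.

\emph{Step 4: optimality.} Multiply $f_0$, or $G_0$, by $e^{i\varepsilon}$ on a half-space and by $e^{-i\varepsilon}$ on its complement. The deficit is at most $\|\rho\|(1-\cos\varepsilon)$. The distance to the extremisers is $\gtrsim\varepsilon$, since these have constant phase. So neither power can be below $2$.

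Next let $G=G_0(1-\mathbf 1_E)$, with $E\subset[0,1]^{1+n}$ of small measure. Testing against $f_0$ shows that the deficit of $G/\|G\|_\Y$ is $O(|E|)$. Any extremiser close enough to $G_0$ has modulus $\gtrsim1$ on half of the cube. Its reciprocal is a quadratic polynomial, so the same is true on the whole cube. Hence the distance from $G$ to $M(\rho^*)$ is $\gtrsim\|\mathbf 1_E\|_\Y$. This equals $|E|^{1/a}$ for $E=[0,\varepsilon]\times[0,1]^n$, and $|E|^{1/b}$ for $E=[0,1]^n\times[0,\varepsilon]$. The proof of Theorem \ref{t3} is complete.

\section{Further results}\label{s6}
The proof of Lemma \ref{key} also gives the following statement. By Jensen's inequality it implies Conjecture 3 of Tabachnikov \cite{Tab}, which is the same assertion without the logarithms.

\begin{prop}
For $\alpha\in\mathcal D$ and $0<s<\pi$,
\[
\frac1\pi\int_0^\pi\log\frac{\sin(\alpha(t+s)-\alpha(t))}{\sqrt{\alpha'(t)\alpha'(t+s)}}\dd t\geq\log\sin s,
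\]
with equality only if $\alpha$ is a projective transformation of $\R/\pi\mathbb Z$.
\end{prop}

\begin{proof}
The inequality says that $\Delta(s)\geq0$. If $\Delta$ vanishes at an interior point, then \eqref{ode} and the strong maximum principle give $\Delta\equiv0$, and hence $K_\alpha=K_\id$. Integrating this equation as in Section \ref{s3} shows that $\alpha$ is projective.
\end{proof}

Two questions on trace theorems are not settled here. First, for $H^s$ and $q>q_w$ we know neither the sharp trace constant nor the optimal form of stability. Second, for $\dot H^s$ at the exponent $q=\frac{2(n-1)}{n-2s}$ we do not determine the best constant in Theorem 2 of \cite{BJOS}. In that case $\gamma_k\lambda_k=\lambda_0$ for all $k$, and \eqref{split} leads to the problem of the best Bianchi--Egnell constant on $\Sp$. For the circle, see K\"onig's conjecture \cite{K} and the recent preprints \cite{PWW} and \cite{Fang}. For $n\geq3$ the value appears to be unknown.

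\end{document}
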